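# Between Krull and valuative dimension: all rational monomial orders and all polynomial extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dependence of sequences for the lexicographic order measures the Krull dimension of a commutative ring. Dependence for a graded rational order measures its valuative dimension, and Lombardi, Neuwirth and Yengui proved this constructively for all rings. We determine exactly what every rational monomial order measures. We also characterize the Krull dimension of $R[X_1,\dots,X_m]$, for every $m$, by dependence of sequences in $R$. Both theorems are constructive and hold for all commutative rings. Finally, we find all implications between the dependence conditions of rational orders on $n$ variables, and show that a single order detects $\dim R[X_1,\dots,X_m]<n+m$ if and only if $m=0$ or $m\ge n-2$.

## 1. Introduction

Rings are commutative with $1$. They may be trivial and need not have decidable equality. Throughout, $n\ge1$ and $m\ge0$.

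Let $<$ be a monomial order on $n$ variables. A sequence $x\in R^n$ is *$<$-dependent* if it satisfies a polynomial relation
$$x^\alpha+\sum_{\beta>\alpha}r_\beta x^\beta=0,\qquad r_\beta\in R.$$
Write $\operatorname{Dep}(R,<)$ if every $x\in R^n$ is $<$-dependent.

The order is *rational* if there is $M\in \mathrm{GL}_n(\mathbb Q)$ such that $\alpha<\beta$ exactly when the first nonzero entry of $M(\beta-\alpha)$ is positive. The first nonzero entry of each column of $M$ is then positive. The order is *graded* if the whole first row of $M$ is positive. The identity matrix gives the order lex.

### Previous results

* Lombardi [L] proved that $\dim R<n$ if and only if $\operatorname{Dep}(R,\mathrm{lex})$. As usual, we take this as the constructive definition of Krull dimension.
* Kemper and Trung [KT] proved that, for Noetherian $R$, any monomial order can replace lex.
* Kemper and Yengui [KY, Theorems 4 and 6] proved that, for every ring and every rational order,
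$$\dim_vR<n\ \Longrightarrow\ \operatorname{Dep}(R,<)\ \Longrightarrow\ \dim R<n. \tag{1}$$
Here $\dim_v$ is the valuative dimension. They showed that the first implication is an equivalence for graded orders.
* Lombardi, Neuwirth and Yengui [LNY] established the constructive equivalence of three definitions of $\dim_v$: by graded orders, by overrings [LQ], and by Coquand's lattice [C]. In view of [LQ, Theorem XIII.8.19], the equivalence of the first two says that, for a graded rational order,
$$\operatorname{Dep}(R,<)\iff \dim R[X_1,\dots,X_{n-1}]<2n-1. \tag{2}$$
* For general $m$, Coquand and Lombardi [CL, Proposition 4.7] proved constructive upper and lower bounds for $\dim R[X_1,\dots,X_m]$. Classically there is an exact formula in terms of chains of primes and residue fields of valuations. It is rooted in Jaffard's theory [J]; see the "prime-flag formula" in [TVN, §2].

We replace the two implications (1) by an equivalence for every rational order, and extend (2) to every number of indeterminates.

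### Excluding a composition

Let $J$ be an ideal and $a$ a finite list in $R$. Let $\partial(J;a)$ be the ideal generated by the coefficients of all homogeneous forms $F$ over $R$, of any degree $d\ge0$, such that
$$F(a)\in J+\langle a\rangle^{d+1}.$$
This ideal contains $J+\langle a\rangle$, and it grows when $J$ or $a$ is enlarged. For the empty list it is $J$. For a single element it is the Krull boundary ideal $(J:a^\infty)+\langle a\rangle$.

For lists $a^1,\dots,a^k$, put $J_0=0$, $J_i=\partial(J_{i-1};a^i)$, and $\partial(a^1|\cdots|a^k)=J_k$.

A *composition* of $n$ is a sequence $c=(c_1,\dots,c_k)$ of positive integers with sum $n$. We say that $R$ **excludes** $c$ if $\partial(a^1|\cdots|a^k)=R$ for all lists $a^i$ of lengths $c_i$.

Classically, this means that there is no chain of primes $\mathfrak p_0\subsetneq\dots\subsetneq\mathfrak p_k$ for which each local ring $(R/\mathfrak p_{i-1})_{\mathfrak p_i}$ has $c_i$ analytically independent elements (Lemma 6.1).

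### The compositions of an order

Let $M$ define a rational order. The *level* of a nonzero vector $u\in\mathbb Q^n$ is the index of the first nonzero entry of $Mu$. Levels number the archimedean classes of the order, so they do not depend on the choice of $M$.

Let $E_a$ be the span of the standard basis vectors $e_j$ of level at least $a$. For $1\le h\le n$, put
$$\iota(h)=\max\{a: E_a\text{ contains a vector of level }h\}.$$
Then $1\le\iota(h)\le h$. The fixed points of $\iota$ are the levels of the $e_j$, and every value of $\iota$ is a fixed point.

A partition of $\{1,\dots,n\}$ is *admissible* if each $h$ lies in a block whose least element is at least $\iota(h)$. Its *shape* is the sequence of its block sizes, with the blocks ordered by their least elements. Let $C(<)$ be the set of shapes of admissible partitions. This finite set is computable from $M$.

### New results

**Theorem 1 (constructive).** For every ring $R$ and every rational monomial order,
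$$\operatorname{Dep}(R,<)\iff R\text{ excludes every }c\in C(<).$$

For a composition $c$ of $n$, let $<_c$ be the block order that compares the first $c_1$ exponents by graded lex, then the next $c_2$ exponents by graded lex, and so on.

**Theorem 2 (constructive).** For every ring $R$ and all $n,m$, the following are equivalent.

1. $\dim R[X_1,\dots,X_m]<n+m$.
2. $R$ excludes every composition of $n$ with all parts at most $m+1$.
3. $\operatorname{Dep}(R,<_c)$ holds for every composition $c$ of $n$ with all parts at most $m+1$.

For a graded order, $\iota\equiv1$, so $C(<)$ consists of all compositions of $n$. Thus (2) follows from the graded case of Theorem 1 and the case $m=n-1$ of Theorem 2.

Say that a monomial order on $n$ variables *tests* $m$ if, for every ring $R$, the condition $\operatorname{Dep}(R,<)$ is equivalent to $\dim R[X_1,\dots,X_m]<n+m$.

**Theorem 3 (sharpness, in classical mathematics).** Consider monomial orders on $n$ variables.

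1. For rational orders, $\operatorname{Dep}(R,<)$ implies $\operatorname{Dep}(R,<')$ for all $R$ if and only if $C(<')\subseteq C(<)$.
2. For every irrational order, there are two rings that exclude the same compositions, of which exactly one satisfies $\operatorname{Dep}$.
3. An order testing $m$ exists if and only if $m=0$ or $m\ge n-2$. The orders testing $0$ are exactly lex and its permutations. For $m\ge n-1$, the orders testing $m$ are exactly the graded rational orders.

To my knowledge, Theorem 1, condition 3 of Theorem 2, and Theorem 3 are new even classically, apart from the cases recalled above and the examples in [KY, Propositions 2, 5 and 7]. Classically, the equivalence of conditions 1 and 2 in Theorem 2 is a reformulation of the prime-flag formula; there the new contribution is the constructive proof. Nothing new is claimed about Coquand's lattice.

Sections 2–5 are constructive in Bishop's sense. Section 6 is classical.

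## 2. Dependence implies exclusion

Fix a rational order. For each $h$, choose $u_h\in E_{\iota(h)}\cap\mathbb Z^n$ of level $h$ with $(Mu_h)_h>0$. After rescaling the rows of $M$, we have $(Mu_h)_h=1$. The $u_h$ form a basis of $\mathbb Q^n$, and
$$E_a=\operatorname{span}\{u_h:\iota(h)\ge a\}. \tag{3}$$
Indeed, if $u\in E_a$ has level $h$, then $\iota(h)\ge a$. Subtracting a suitable multiple of $u_h$ leaves zero or a vector of $E_a$ of higher level.

For a partition $\pi$ of $\{1,\dots,n\}$, let $\pi_t$ be the block with least element $t$. Put $\pi_t=\varnothing$ if there is no such block.

**Lemma 2.1.** If $\pi$ is admissible, there is a basis $w_1,\dots,w_n$ of $\mathbb Q^n$ such that:

* for $h\in\pi_t$, the vector $w_h$ has level $t$ and $(Mw_h)_t=1$;
* each $e_j$ is a nonnegative combination of the $w_h$.

*Proof.* Let $\Phi_t$ be the span of the $u_h$ with $h\in\pi_t\cup\dots\cup\pi_n$. Admissibility and (3) give $E_t\subseteq\Phi_t$. By descending induction on $t$, we construct a basis of $\Phi_t$ of the required form whose cone contains all $e_j$ of level at least $t$.

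If $\pi_t$ is empty, then $\iota(t)<t$. So no $e_j$ has level $t$, and there is nothing to do.

Otherwise, let $H=\pi_t\setminus\{t\}$, and let $\sigma$ be the sum of the basis vectors already constructed for $\Phi_{t+1}$. For positive integers $N,N'$, put
$$w_t=u_t-N\Big(\sigma+\sum_{h\in H}u_h\Big),\qquad w_h=w_t+N'u_h\quad(h\in H).$$
These vectors have the required level and normalization, and they complete the basis of $\Phi_{t+1}$ to a basis of $\Phi_t$.

An $e_j$ of level $t$ has the form $qu_t+\sum_{h\in H}q_hu_h+f$, with $q>0$ and $f\in\Phi_{t+1}$. With $p_h=q_h+Nq$, we get
$$e_j=\Big(q-\sum_{h\in H}\frac{p_h}{N'}\Big)w_t+\sum_{h\in H}\frac{p_h}{N'}w_h+(f+Nq\sigma).$$
All coordinates are nonnegative if we take $N$ large and then $N'$ large. ∎

**Lemma 2.2.** Let $\pi$ be a partition and $W\in\mathrm{GL}_n(\mathbb Q)$. Suppose that, for $h\in\pi_t$, the first nonzero entry of column $h$ of $W$ is a $1$ in row $t$. If $a\in R^n$ is dependent for the order defined by $W$, then $\partial(a_{\pi_1}|\cdots|a_{\pi_n})=R$.

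*Proof.* Let $Q(a)=0$, where $Q\in R[T_1,\dots,T_n]$ has least term $T^\alpha$. Let $Q_t$ consist of the terms of $Q$ whose exponent $\beta$ satisfies $(W\beta)_i=(W\alpha)_i$ for all $i\le t$. Thus $Q_0=Q$ and $Q_n=T^\alpha$. Put $J_t=\partial(a_{\pi_1}|\cdots|a_{\pi_t})$.

Regard $Q_t$ as a polynomial in the variables indexed by $\pi_1\cup\dots\cup\pi_t$. Its coefficients are polynomials in the other variables. We claim that each such coefficient $G$ satisfies $G(a)\in J_t$. This is clear for $t=0$.

Let $G$ be the coefficient of a monomial $\mu$ in $Q_{t-1}$. On the monomials of $\mu G$, row $t$ of $W$ equals a constant plus the degree in the variables of $\pi_t$. This value is always at least $(W\alpha)_t$. So either no term of $\mu G$ survives in $Q_t$, or exactly those of the least degree $d$ in the variables of $\pi_t$ survive.

In the second case, evaluate the variables of the later blocks in the surviving part of $G$. This gives a form $F$ of degree $d$ with
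$$F(a_{\pi_t})\in J_{t-1}+\langle a_{\pi_t}\rangle^{d+1}.$$
Its coefficients lie in $J_t$, which proves the claim. For $t=n$ we obtain $1\in J_n$. ∎

**Proposition 2.3.** If $\operatorname{Dep}(R,<)$ holds, then $R$ excludes every $c\in C(<)$.

*Proof.* We use a monomial substitution, as in [KY, Lemma 3]. Let $\pi$ be admissible of shape $c$, and take the $w_h$ from Lemma 2.1. Choose integers $\kappa>0$ and $L_{hj}\ge0$ with $\kappa e_j=\sum_hL_{hj}w_h$. The matrix $W$ with columns $Mw_h$ satisfies $WL=\kappa M$.

Given $a\in R^n$, put $x_j=\prod_ha_h^{L_{hj}}$. Then $x^\alpha=a^{L\alpha}$, so a $<$-dependence of $x$ is a dependence of $a$ for the order defined by $W$. Apply Lemma 2.2. ∎

**Proposition 2.4.** In Theorem 2, condition 1 implies condition 2.

*Proof.* Write $R[X]=R[X_1,\dots,X_m]$. To a list $a=(a_0,\dots,a_d)$ with $d\le m$, attach the sequence
$$a_0X_1-a_1,\ \dots,\ a_0X_d-a_d,\ a_0.$$
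Start from an extended ideal $J[X]$ and apply $\partial$ to these elements one at a time. We claim that the result lies in $\partial(J;a)[X]$.

Let $\psi_i:R[X]\to(R/J)[1/a_0][X_{i+1},\dots,X_m]$ send $X_j$ to $a_j/a_0$ for $j\le i$. We have $J[X]\subseteq\ker\psi_0$. Since $\psi_{i-1}(a_0X_i-a_i)$ is a nonzerodivisor and $\psi_d(a_0)$ is a unit,
$$\partial(\ker\psi_{i-1};a_0X_i-a_i)\subseteq\ker\psi_i,\qquad \partial(\ker\psi_d;a_0)=\ker\psi_d+\langle a_0\rangle.$$
Expand an element of $\ker\psi_d$ in $X_{d+1},\dots,X_m$, and let $g(X_1,\dots,X_d)$ be one of the coefficients. Homogenizing $g$ in a sufficiently large degree gives a form $F$ with the same coefficients and with $F(a)\in J$. So these coefficients lie in $\partial(J;a)$, as does $a_0$. This proves the claim.

Now take lists $a^1,\dots,a^k$ of lengths at most $m+1$ and total length $n$. Concatenate their attached sequences and append $X_1,\dots,X_m$. By the claim, the iterated boundary of these $n+m$ elements lies in
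$$\partial(a^1|\cdots|a^k)[X]+\langle X_1,\dots,X_m\rangle.$$
The elements are lex-dependent, so their iterated boundary contains $1$, by Lemma 2.2 with singleton blocks. Setting $X=0$ gives $1\in\partial(a^1|\cdots|a^k)$. ∎

## 3. Three rules for partial chains of primes

We use the idealistic chains of Coquand and Lombardi [CL], and allow the ambient algebra to change. Fix $R$ and an integer $r\ge1$.

A *state* is an $R$-algebra $B$ with finite lists $I_t,U_t$ in $B$ for $0\le t\le r$. It stands for a hypothetical chain of primes $P_0\subseteq\dots\subseteq P_r$ in which $P_t$ contains $I_t$ and avoids $U_t$.

Let $[U_t]$ be the multiplicative monoid generated by $U_t$. Define ideals and monoids by
$$\mathfrak b_{-1}=0,\qquad \mathfrak a_t=\mathfrak b_{t-1}+\langle I_t\rangle,\qquad \mathfrak b_t=\{f:uf\in\mathfrak a_t\text{ for some }u\in[U_t]\},$$
$$S_r=[U_r],\qquad S_{t-1}=[U_{t-1}]\cdot(S_t+\langle I_t\rangle).$$
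Put $K_t=\big(S_t^{-1}(B/\mathfrak a_t)\big)_{\rm red}$. An element of $B$ or $R$ *vanishes at $t$* if its image in $K_t$ is zero. It is *a unit at $t$* if this image is invertible. Let $\mathfrak p_t$ be the ideal of elements of $R$ that vanish at $t$.

By definition,
$$\mathfrak a_t\text{ meets }S_t\iff \mathfrak b_{t-1}\text{ meets }S_t+\langle I_t\rangle\iff\mathfrak a_{t-1}\text{ meets }S_{t-1}.$$
So if one $K_t$ is trivial, all are. We then say that the state *collapses*. Equivalently, $1\in\mathfrak b_r$.

**Lemma 3.1.**

1. An element that vanishes at $t-1$ vanishes at $t$. A unit at $t$ is a unit at $t-1$.
2. Adding $f$ to $U_t$ gives a collapsing state if and only if $f$ vanishes at $t$. Adding $f$ to $I_t$ gives a collapsing state if and only if $f$ is a unit at $t$.

*Proof.* (1) If $f$ vanishes at $t-1$, then $(s+i)f^k\in\mathfrak b_{t-1}$ for some $s\in S_t$, $i\in\langle I_t\rangle$ and $k$. Hence $sf^k\in\mathfrak a_t$.

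If $f$ is a unit at $t$, then $s+i-fb\in\mathfrak b_{t-1}$ for some such $s,i$ and some $b\in B$. Multiplying by a suitable element of $[U_{t-1}]$ shows that $f$ divides an element of $S_{t-1}$ modulo $\mathfrak a_{t-1}$.

(2) The two additions replace $K_t$ by $K_t[1/f]$ and by $(K_t/\langle f\rangle)_{\rm red}$, respectively. ∎

An *extension* of a state is obtained by finitely many steps, possibly none, of the following two kinds:

* add an element to one of the lists;
* replace $B$ by a subring $B[v_1/v,\dots,v_p/v]$ of $B[1/v]$, and the lists by their images.

We keep the same names for elements and their images. Collapse, vanishing at $t$, and being a unit at $t$ all persist in extensions.

A property of states is *refuted* in a state if every extension with that property collapses. Being refuted also persists.

**Lemma 3.2.** Fix one of the following conditions. If every extension of a state $\Sigma$ that satisfies the condition collapses, then $\Sigma$ collapses.

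* **(R1)** A given element $f$ vanishes at $t$ or is a unit at $t$.
* **(R2)** One of $v_1,\dots,v_p$ divides all the others. Here $p\ge1$, and the $v_i$ are given elements that are units at $0$ in $\Sigma$.
* **(R3)** A given property $\Pi$ holds or is refuted.

*Proof.* (R1) Adding $f$ to either $I_t$ or $U_t$ gives a collapsing state. So $f$ is both invertible and zero in $K_t$.

(R2) Let $\mathcal B=B[v_1T,\dots,v_pT]\subseteq B[T]$ be the graded Rees algebra. Form the ideals $\mathfrak b'_t$ in $\mathcal B$ from the same lists. They are homogeneous, because the lists lie in degree $0$.

By hypothesis, the state collapses over $B[v_1/v_i,\dots,v_p/v_i]$ for each $i$. It therefore collapses over the larger ring $\mathcal B[1/(v_iT)]$. The construction of $\mathfrak b'_r$ commutes with localization, so $\mathfrak b'_r$ contains a power of each $v_iT$. Hence the homogeneous component $\mathcal B_N$ lies in $\mathfrak b'_r$ for some $N$.

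We prove by induction on $t\ge-1$ that if $f\in B$ and $f\mathcal B_N\subseteq\mathfrak b'_t$, then $f$ vanishes at $\max(t,0)$. For $t=-1$ we have $fv_1^N=0$, and $v_1$ is a unit at $0$.

Let $t\ge0$. Since $\mathcal B_N$ is a finitely generated $B$-module, some $u\in[U_t]$ satisfies
$$uf\mathcal B_N\subseteq(\mathfrak b'_{t-1})_N+\langle I_t\rangle\mathcal B_N.$$
The determinant trick gives $k\ge1$ and $i\in\langle I_t\rangle$ with $((uf)^k+i)\mathcal B_N\subseteq\mathfrak b'_{t-1}$. By induction and Lemma 3.1, $(uf)^k+i$ vanishes at $t$. Hence so does $f$.

Taking $t=r$ and $f=1$ shows that $\Sigma$ collapses.

(R3) The hypothesis implies that every extension with $\Pi$ collapses. This says that $\Pi$ is refuted in $\Sigma$. So the hypothesis applies to $\Sigma$ itself. ∎

Rule (R1) is the simultaneous collapse theorem of [CL]. Rule (R2) is a finite substitute for choosing a valuation ring. Rule (R3) is the familiar backtracking interpretation of a classical case distinction; its proof does not use excluded middle.

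In a proof of collapse, **"we may assume"** means passing to extensions by finitely many applications of these rules. We discard any case in which collapse has already been proved.

## 4. A constructive dimension inequality

This section gives a finite counterpart of Abhyankar's inequality and of the transcendence-degree count behind the prime-flag formula.

A list $x$ in $B$ is *bound at $t$* if $g(x)$ vanishes at $t$ for some polynomial $g$ over $R$ that has a coefficient which is a unit at $t$. The list is *free at $t$* if being bound at $t$ is refuted.

Both properties persist in extensions. The empty list is free. A list with a bound sublist is bound. If a list is both free and bound at $t$, the state collapses.

Let $A_t\subseteq K_t$ be the subring generated by the image of $R$ and by the inverses of those elements of $R$ that are units at $t$.

**Lemma 4.1.** Let $x$ be a list of length $s$ that is free at $t$.

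1. The image of $x$ in $K_t$ is algebraically independent over $A_t$.
2. Suppose that, for all $N\ge1$, the monomials in $x$ of degree at most $N$ lie in an $A_t$-submodule of $K_t$ with $O(N^e)$ generators, where $e<s$. Then the state collapses.

*Proof.* (1) After clearing denominators, consider a polynomial $g$ over $R$ such that $g(x)$ vanishes at $t$. Adding any coefficient of $g$ to $U_t$ makes $x$ bound, and so gives a collapsing state. By Lemma 3.1, that coefficient vanishes at $t$.

(2) For large $N$, part 1 embeds a free $A_t$-module of rank $\binom{N+s}{s}$ in a quotient of $A_t^p$, where $p<\binom{N+s}{s}$. Lifting a basis gives an embedding in $A_t^p$. A ring that admits such an embedding is trivial, and this fact is constructive [Ri]. ∎

A *jump at $t$* is an element of $R$ that is a unit at $t-1$ and vanishes at $t$. A list $a$ in $R$ is *good at $t$* if
$$\partial(\mathfrak p_{t-1};a)\subseteq\mathfrak p_t$$
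holds in every extension. The empty list, a single jump, and any sublist of a good list are good. The $\mathfrak p_t$ increase with $t$, so we have the following fact.

> **(∗)** Suppose that there are good lists of lengths $c_1,\dots,c_k$ at indices $t_1<\dots<t_k$. If $R$ excludes $(c_1,\dots,c_k)$, then $1\in\mathfrak p_r$, and the state collapses.

**Lemma 4.2.** Suppose that there is a jump $b$ at $t$. Let $x$ be a list of length $s$ that is free at $t$. Suppose that all its sublists of length $e+1$ are bound at $t-1$, where $0\le e<s$. Then, in proving collapse, we may assume that there is a good list of length $s-e+1$ at $t$.

*Proof.* **Normalizing the relations.** For each sublist of length $e+1$, take a relation $g$ showing that it is bound at $t-1$. Apply (R1) to the coefficients and delete the vanishing terms. We may thus assume that $g$ has at least one term and that all its coefficients are units at $t-1$, hence at $0$.

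By (R2), we may assume that one coefficient $v$ divides the others in $B$. Write $g=vg'$, where $g'$ has a coefficient equal to $1$. Then $g'(x)$ vanishes at $t-1$, and hence at $t$.

Let $z$ be the list of all coefficients of all the polynomials $g'$. Each entry satisfies
$$v_iz_i=r_i,\qquad v_i,r_i\in R,\qquad v_i\text{ a unit at }t-1.$$
By (R3), we may assume that each sublist of $z$ of length $s-e$ is bound or free at $t$.

**Case 1: one of these sublists is free.** Call it $z'=(z_1,\dots,z_{s-e})$. With products taken over this sublist, put
$$a_0=b\prod_jv_j,\qquad a_i=br_i\prod_{j\ne i}v_j\quad(1\le i\le s-e).$$
These elements lie in $R$. The element $a_0$ is a jump, and $a_i=a_0z_i$ in $B$.

In any extension, let $F$ be a form of degree $d$ with $F(a)\in\mathfrak p_{t-1}+\langle a\rangle^{d+1}$. Then $a_0^d\,(F(1,z')-a_0f)$ vanishes at $t-1$ for some $f\in B$. Cancelling $a_0^d$ and passing to $t$, we find that $F(1,z')$ vanishes at $t$. By Lemma 4.1(1), all coefficients of $F$ lie in $\mathfrak p_t$. So $a$ is good.

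**Case 2: all these sublists are bound.** We show that the state collapses. Use (R1) to delete the terms that vanish at $t$, both in the polynomials $g'$ and in the relations on $z$. We may assume that each of these relations has at least one term and has only unit coefficients at $t$. We now work in $K_t$.

Give the variables of $x$ positive integer weights such that the monomials in each $g'$ have distinct weights. Call the heaviest monomial of each $g'$ *leading*. Call a monomial *standard* if no leading monomial divides it.

Choose $D$ larger than all exponents in the leading monomials. Every set of $e+1$ variables supports a leading monomial, so a standard monomial has at most $e$ exponents that are $\ge D$. Hence there are $O(N^e)$ standard monomials of weight at most $N$.

Let $V_N$ be the $A_t$-span of the monomials in $x$ of weight at most $N$, with $V_{-1}=0$. Let $V_N^{\rm st}$ be the span of the standard ones. Let $q$ be the number of relations $g'$, and let $u$ be the product of their leading coefficients. Let $G$ be the $A_t$-span of the monomials in $z$ of degree at most $q$.

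We have $u\in G$. Rewriting each nonstandard monomial once gives $uV_N\subseteq GV_N^{\rm st}+GV_{N-1}$. By induction,
$$V_N\subseteq u^{-(N+1)}G^{N+1}V_N^{\rm st}. \tag{4}$$

Define standard monomials in $z$ in the same way, using the relations on its sublists of length $s-e$. The coefficients of these relations are units of $A_t$. So every monomial in $z$ is an $A_t$-combination of standard monomials of no greater weight. Consequently, $G^{N+1}$ lies in a module with $O(N^{s-e-1})$ generators.

By (4), $V_N$ lies in a module with $O(N^{s-1})$ generators. Lemma 4.1(2) gives collapse. ∎

The *elementary state* of $y=(y_1,\dots,y_r)\in B^r$ has $U_{t-1}=I_t=(y_t)$ for $1\le t\le r$, and $I_0,U_r$ empty. Its collapse is an identity
$$y_1^{d_1}\Big(y_2^{d_2}\big(\cdots y_r^{d_r}(1+b_ry_r)\cdots+b_2y_2\big)+b_1y_1\Big)=0,\qquad b_t\in B. \tag{5}$$
Thus $y$ is lex-dependent in $B$. If $B=R[y]$, expanding the $b_t$ gives a relation with coefficients in $R$ and lex-least term $y_1^{d_1}\cdots y_r^{d_r}$.

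For $H\subseteq\{1,\dots,r\}$, write $y_H=(y_h)_{h\in H}$.

**Proposition 4.3.** In proving that the elementary state of $y$ collapses, we may assume that there are nonnegative integers $\lambda_t$ for $1\le t\le r$, and $\tau_t(H)$ for $0\le t\le r$ and all $H$, such that:

* **(a)** $y_H$ has a sublist of length $\tau_t(H)$ that is free at $t$;
* **(b)** there is a good list of length $\lambda_t$ at $t$;
* **(c)** for $t\ge1$,
$$\tau_t(H)-\tau_{t-1}(H)\le\begin{cases}\lambda_t-1&\text{if }\lambda_t>0\text{ or }t\in H,\\ 0&\text{otherwise.}\end{cases}$$

*Proof.* Apply (R3) to label each $y_H$ as bound or free at each $t$. Label the empty list free. Let $\tau_t(H)$ be the largest length of a sublist of $y_H$ that is labelled free at $t$. This gives (a). By (R3) again, we may assume for each $t\ge1$ that a jump at $t$ exists or that its existence is refuted.

Suppose that a jump exists. Put
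$$\lambda_t=1+\max_H\big(\tau_t(H)-\tau_{t-1}(H)\big).$$
Taking $H=\varnothing$ shows that $\lambda_t\ge1$, and (c) holds by definition. If $\lambda_t=1$, the jump itself gives (b). Otherwise, take $H$ attaining the maximum. Lemma 4.2, applied to a free sublist of $y_H$ with $s=\tau_t(H)$ and $e=\tau_{t-1}(H)$, gives (b).

Suppose that the existence of a jump is refuted, and put $\lambda_t=0$. Adding an element of $\mathfrak p_t$ to $U_{t-1}$ creates a jump. So $\mathfrak p_t=\mathfrak p_{t-1}$ by Lemma 3.1.

Let $y_{H'}$ be a sublist of $y_H$ of length $\tau_t(H)$ that is free at $t$. If $t\in H'$, the state collapses, since $y_t$ vanishes at $t$. So suppose that $t\notin H'$.

Consider a relation $\sum_jg_j(y_{H'})y_t^j$ over $R$ that vanishes at $t-1$. Then $g_0(y_{H'})$ vanishes at $t$, so the coefficients of $g_0$ lie in $\mathfrak p_t=\mathfrak p_{t-1}$. Drop $g_0$, cancel the factor $y_t$, which is a unit at $t-1$, and repeat. We find that all coefficients vanish at $t-1$.

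Hence the state collapses if $y_{H'}$ or $y_{H'\cup\{t\}}$ is labelled bound at $t-1$. Otherwise both are labelled free, and (c) follows. ∎

## 5. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** Proposition 2.3 gives one direction. Conversely, suppose that $R$ excludes every member of $C(<)$, and let $x\in R^n$. With the $u_h$ of Section 2, put
$$y_h=x^{u_h},\qquad B=R[y_1,\dots,y_n]\subseteq R[1/(x_1\cdots x_n)].$$

It suffices to show that the elementary state of $y$ collapses. Indeed, $\beta\mapsto\sum_h\beta_hu_h$ is strictly increasing from lex to $<$. So (5) becomes a Laurent relation on $x$ whose $<$-least coefficient is $1$. Multiplying by a large power of $x_1\cdots x_n$ gives a $<$-dependence in $R$.

Apply Proposition 4.3 with $r=n$. For $1\le a\le n$, put $H_a=\{h:\iota(h)\ge a\}$.

Each $h\in H_a$ satisfies $h\ge a$, so $y_h$ is a unit at $a-1$. If $e_j$ has level at least $a$, then (3) gives an identity $x_j^\kappa y^\beta=y^\gamma$, with $\kappa>0$ and with $\beta,\gamma\in\mathbb N^n$ supported on $H_a$. So $x_j$ is also a unit at $a-1$.

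Each $y_h$ with $h\in H_a$ is a quotient of monomials in these $x_j$. It is therefore bound at $a-1$ by a linear relation over $R$. By (a), the state collapses if $\tau_{a-1}(H_a)>0$. So we may assume that $\tau_{a-1}(H_a)=0$ for all $a$.

Let $\Lambda=\{t:\lambda_t>0\}$. Sum (c) for $H_a$ over $t=a,\dots,b$, and use $\tau_b(H_a)\ge0$. For all $a\le b$, this gives
$$\#\{h\notin\Lambda:[\iota(h),h]\subseteq[a,b]\}\ \le\ \sum_{t\in\Lambda\cap[a,b]}(\lambda_t-1). \tag{6}$$

Provide $\lambda_t-1$ places at each $t\in\Lambda$. We want to give each $h\notin\Lambda$ its own place at some $t\in[\iota(h),h]$. The union of any family of these integer intervals splits into disjoint maximal intervals, and each member of the family lies in one of them. Applying (6) to each maximal interval verifies the hypothesis of Hall's marriage theorem. So the assignment exists.

For $t\in\Lambda$, let $\pi_t$ consist of $t$ and the elements assigned to it. These sets form an admissible partition, with $\min\pi_t=t$ and $|\pi_t|\le\lambda_t$. The ring $R$ excludes its shape. By (b) and (∗), the state collapses. ∎

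**Proof of Theorem 2.** Proposition 2.4 gives $1\Rightarrow2$.

For $2\Rightarrow1$, put $r=n+m$ and take $y_1,\dots,y_r\in B=R[X_1,\dots,X_m]$. Apply Proposition 4.3, and write $\tau_t=\tau_t(\{1,\dots,r\})$.

The monomials in $y$ of degree at most $N$ lie in the $R$-span of $O(N^m)$ monomials in $X$. By (a) and Lemma 4.1(2), we may therefore assume that all $\tau_t\le m$.

Put $\lambda'_t=\min(\lambda_t,m+1)$. Then (c) gives $\tau_t-\tau_{t-1}\le\lambda'_t-1$. Summing over $t$,
$$\sum_t\lambda'_t\ \ge\ r+\tau_r-\tau_0\ \ge\ n.$$
So we can shorten the good lists to lists of length at most $m+1$ and total length $n$. By (∗), the state collapses. Hence $y$ is lex-dependent.

For $2\Leftrightarrow3$, cut $\{1,\dots,n\}$ into consecutive intervals of lengths $c_1,\dots,c_k$. For the order $<_c$, the number $\iota(h)$ is the first element of the interval containing $h$. So the admissible partitions are exactly those that refine this interval partition. In particular, $C(<_c)$ contains $c$, and all its members have parts at most $\max_ic_i$. Now apply Theorem 1. ∎

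**Corollary 5.1 (constructive).** Let $n\ge2$. Order the exponents $\alpha\in\mathbb N^n$ by comparing
$$(\alpha_1+\dots+\alpha_{n-1},\ \alpha_n,\ \alpha_1,\dots,\alpha_{n-2})$$
lexicographically. For this order,
$$\operatorname{Dep}(R,<)\iff\dim R[X_1,\dots,X_{n-2}]<2n-2.$$

*Proof.* Here $\iota(2)=2$, and $\iota(h)=1$ for $h\ne2$. The admissible partitions are those that separate $1$ from $2$. Their shapes are all the compositions with at least two parts, that is, with all parts at most $n-1$. Apply Theorems 1 and 2. ∎

**Example.** For three variables there are five possible functions $\iota$.

| $(\iota(1),\iota(2),\iota(3))$ | Sample order | $C(<)$ | Dimension bound tested |
|---|---|---|---|
| $(1,2,3)$ | lex | $111$ | $\dim R\le2$ |
| $(1,1,3)$ | $<_{(2,1)}$ | $111,\ 21$ | none |
| $(1,2,2)$ | $<_{(1,2)}$ | $111,\ 12$ | none |
| $(1,2,1)$ | Corollary 5.1 | $111,\ 12,\ 21$ | $\dim R[X_1]\le3$ |
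| $(1,1,1)$ | graded lex | $111,\ 12,\ 21,\ 3$ | $\dim_vR\le2$ |

## 6. Sharpness

This section uses classical mathematics. Recall that elements of the maximal ideal of a local ring are *analytically independent* if every form vanishing on them has all its coefficients in the maximal ideal.

**Lemma 6.1.** A ring $R$ fails to exclude $(c_1,\dots,c_k)$ if and only if it has a chain of primes $\mathfrak p_0\subsetneq\dots\subsetneq\mathfrak p_k$ such that each $(R/\mathfrak p_{i-1})_{\mathfrak p_i}$ has $c_i$ analytically independent elements.

*Proof.* For primes $\mathfrak p\subseteq\mathfrak q$, the inclusion $\partial(\mathfrak p;a)\subseteq\mathfrak q$ says exactly that $a$ lies in $\mathfrak q$ and is analytically independent in $(R/\mathfrak p)_{\mathfrak q}$. To see this, clear denominators, and write each element of $\langle a\rangle^{d+1}$ as a form of degree $d$ in $a$ with coefficients in $\langle a\rangle$. A chain as in the statement therefore gives lists with $\partial(a^1|\cdots|a^k)\subseteq\mathfrak p_k$.

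Conversely, suppose that $\partial(J;a)\subseteq\mathfrak q$, with $\mathfrak q$ prime and $a$ nonempty. Consider all elements $F(a)+f$, where $F$ is a form of some degree $d$ with a coefficient outside $\mathfrak q$, and $f\in\langle a\rangle^{d+1}$. They form a multiplicative set disjoint from $J$.

Choose a prime $\mathfrak p\supseteq J$ that avoids this set. Then $\partial(\mathfrak p;a)\subseteq\mathfrak q$, and the entries of $a$ lie in $\mathfrak q\setminus\mathfrak p$. To obtain the chain, start from a prime containing $\partial(a^1|\cdots|a^k)$ and apply this step $k$ times. ∎

**Lemma 6.2.** For each composition $c=(c_1,\dots,c_k)$ of $n$, there is a local domain $R_c$ for which $c$ is the only composition of $n$ that is not excluded.

*Proof.* We iterate the classical $D+M$ construction. Put $D_k=L_k=\mathbb Q$. For $t=k,\dots,1$, take a new indeterminate $y_t$ and a list $z_t$ of $c_t-1$ new indeterminates. Put
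$$L_{t-1}=L_t(z_t,y_t),\qquad V_t=L_t(z_t)[y_t]_{(y_t)},\qquad D_{t-1}=D_t+y_tV_t.$$
Then $\operatorname{Frac}D_t=L_t$. A nonzero element of $D_{t-1}$ divides a power of each element of $y_tV_t$, so every nonzero prime of $D_{t-1}$ contains $y_tV_t$. Hence the primes of $R_c=D_0$ form a chain $\mathfrak p_0\subsetneq\dots\subsetneq\mathfrak p_k$, with $R_c/\mathfrak p_t=D_t$.

The list $(y_t,y_tz_t)$ has length $c_t$. It is analytically independent in $(D_{t-1})_{\mathfrak p_t}$, as one sees by dividing a relation of degree $d$ by $y_t^d$ and reducing modulo $y_tV_t$. So $R_c$ does not exclude $c$.

Now let $i<j$, and let $a_1,\dots,a_d$ be analytically independent in $O=(D_i)_{\mathfrak p_j}$. This local ring contains its residue field $L_j$. Let $\mathfrak m$ be its maximal ideal, and put $O'=O[a_2/a_1,\dots,a_d/a_1]$.

By analytic independence, $O'/\mathfrak mO'$ is a polynomial ring over $L_j$ in $d-1$ variables. Choose a valuation ring of $L_i$ dominating $O'_{\mathfrak mO'}$. The valuation is trivial on $L_j$, and its residue field has transcendence degree at least $d-1$ over $L_j$.

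We have $y_j\in\mathfrak m$, and $y_t/y_{t+1}^N\in O$ for all $N$ and $i<t<j$. So the values of $y_{i+1},\dots,y_j$ are linearly independent over $\mathbb Q$. Abhyankar's inequality bounds the rational rank plus the residual transcendence degree by $\operatorname{trdeg}(L_i/L_j)$. Thus
$$d\le c_{i+1}+\dots+c_j-(j-i-1).$$
A chain witnessing a composition of $n$ must therefore use every $\mathfrak p_t$, and its composition must be $c$. ∎

**Proof of Theorem 3.** Part 1 follows from Theorem 1 and Lemma 6.2.

For part 2, we extend the examples of [KY, Propositions 5 and 7]. Let $V$ be a valuation domain with valuation $v$. A sequence $x$ in $V$ fails to be $<$-dependent exactly when its entries are nonzero and $\alpha\mapsto v(x^\alpha)$ is strictly increasing. Indeed, strict increase prevents cancellation of the least term. Conversely, $\alpha<\beta$ and $v(x^\alpha)\ge v(x^\beta)$ give a relation $x^\alpha-bx^\beta=0$.

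Take valuation domains with the lexicographically ordered value groups $\mathbb Z^n$ and $\mathbb R^n$. Both have dimension $n$. No two elements of a valuation ring are analytically independent, so by Lemma 6.1 the two rings exclude the same compositions.

An independent sequence in the first ring would define $<$ by an invertible rational matrix. So the first ring satisfies $\operatorname{Dep}$ for every irrational order. Every monomial order is defined by a real matrix with $n$ rows [Ro], so the second ring never satisfies $\operatorname{Dep}$. This proves part 2.

For part 3, the first of these rings has $\dim V[X_1,\dots,X_m]\ge n+m$. So no irrational order tests any $m$. By Theorems 1 and 2 and Lemma 6.2, a rational order tests $m$ if and only if
$$C(<)=\{\text{compositions of }n\text{ with all parts}\le m+1\}. \tag{7}$$

*The case $m=0$.* If $\iota(h)<h$, then the block $\{\iota(h),h\}$, together with singletons, gives an admissible partition. So (7) holds exactly when $\iota$ is the identity. This means that the $e_j$ have distinct levels. Equivalently, $M$ is lower triangular after a permutation of its columns, and the order is a permutation of lex.

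*The case $m\ge n-1$.* Condition (7) requires the one-block partition to be admissible, that is, $\iota\equiv1$. This means that the order is graded. Conversely, graded orders satisfy (7).

*The case $m=n-2$.* Corollary 5.1 gives an order testing $m$.

*The case $1\le m\le n-3$.* Suppose that (7) holds. Put
$$G_1=\{h:\iota(h)=1\},\qquad G_2=\{h:\iota(h)\le2\}.$$
The partition into $G_1$ and singletons is admissible, so $|G_1|\le m+1$.

Consider an admissible partition of shape $(1,m+1,1,\dots,1)$. Its second block has least element $2$, so it lies in $G_2\setminus\{1\}$. Hence $|G_2|\ge m+2$. Thus $2$ is a value of $\iota$, and so $\iota(2)=2$.

The partition into $G_2\setminus\{1\}$ and singletons is admissible, so $|G_2|\le m+2$. Since $\iota(2)=2$, the first two blocks of every admissible partition have least elements $1$ and $2$. They both lie in $G_2$, so their total size is at most $m+2$.

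The composition $(m+1,2,1,\dots,1)$ of $n$ therefore does not belong to $C(<)$. This contradicts (7). ∎
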